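\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Qbar{\overline{\Q}}
\def\Fbar{\overline{\F}}
\def\OL{\mathcal{O}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\Gal{\mathrm{Gal}}
\def\Sym{\mathrm{Sym}}
\def\rbar{\overline{r}}
\def\rhobar{\overline{\rho}}
\def\chibar{\overline{\chi}}
\def\eps{\epsilon}
\def\ida{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Even Galois Representations and Tetrahedral Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
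We give a simpler proof of Calegari's theorem that, under mild hypotheses, a two-dimensional geometric representation of $\Gal(\Qbar/\Q)$ with distinct Hodge--Tate weights cannot be even. Evenness allows one to shrink the projective residual image to $A_4$ over a totally real field. A Hecke character then replaces the potential automorphy theorems in dimensions three and nine. We also settle a case which the original statement includes but the original proof does not reach.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, and let
$$\rho: G_{\Q} \rightarrow \GL_2(\Qbar_p)$$
be an irreducible representation which is \emph{geometric}: continuous, ramified at finitely many primes, and potentially semi-stable at $p$. Call $\rho$ \emph{regular} if its Hodge--Tate weights are distinct. The Fontaine--Mazur conjecture~\cite{FM} predicts that a regular $\rho$ is modular, that is, a Tate twist of the representation attached to a cuspidal eigenform. For odd $\rho$, this was proved in most cases by Kisin~\cite{KisinFM} and Emerton~\cite{Em}. For even $\rho$, it amounts to a non-existence statement, which Calegari proved first in the ordinary case~\cite{Cal1} and then in general~\cite{Cal2}, under mild conditions on the reduction $\rhobar$. We give a simpler proof of his result.

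\begin{theorem} \label{theorem:main}
Let $p > 7$, and let $\rho: G_{\Q} \rightarrow \GL_2(\Qbar_p)$ be geometric. Assume that:
\begin{enumerate}
\item $\rho$ is regular.
\item $\rhobar$ is absolutely irreducible, and its projective image is not dihedral.
\end{enumerate}
Then $\rho$ is modular.
\end{theorem}

This is Theorem~1.1 of~\cite{Cal2}, less a hypothesis on $\rhobar|D_p$. That hypothesis was inherited from Kisin's theorem, from which it has since been removed. As in~\cite{Cal2}, the odd case is quoted, and the task is to rule out even $\rho$.

We first recall Calegari's strategy. Write $\Ad = \Sym^2 \otimes \det^{-1}$. He constructs a Hilbert modular form $g$, a ``shadow'' of $\rho$, which lies on the same components of the local deformation rings as $\rho$. He also constructs a form $h$ congruent to $g$, and a three-dimensional representation $P$ which is congruent to $\Ad \rho$ and lies on the same local components as $\Ad \rho_h$. The representations
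$$P \otimes \Ad \rho_g \qquad \text{and} \qquad \Ad \rho \otimes \Ad \rho_h$$
are then congruent and, as one sees by exchanging the factors, lie on the same local components. If the first is automorphic, then so is the second, and for even $\rho$ this contradicts a theorem of Taylor~\cite{Taylor} on complex conjugation. We keep this frame, which descends from the tensor product trick of Harris~\cite{Harris} and from an idea that~\cite{Cal2} attributes to Gee.

The expensive part is to produce $P$ and to prove that $P \otimes \Ad \rho_g$ is automorphic. In~\cite{Cal2} this takes repeated use of the potential automorphy machinery of~\cite{BLGGT}. One finds an ordinary automorphic lift in dimension three, keeps three forms automorphic along a tower of fields, and proves that a nine-dimensional compatible system is irreducible and potentially automorphic. The later theorem of Calegari, Emerton and Gee~\cite[Theorem~B]{CEG} offers another route once the shadow is constructed, but its proof is an elaboration of the same method.

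Our observation is that evenness can be used at the start of the argument as well as at the end. If $\rho$ is even, then the field cut out by $\Ad \rhobar$ is totally real. We may therefore replace the image of $\Ad \rhobar$ by \emph{any subgroup} without leaving the class of totally real fields. We choose a subgroup $A_4$. Then, as in Langlands' treatment of tetrahedral Artin representations, $\Ad \rhobar$ is induced from a cyclic cubic extension. So we can take $P$ to be induced from a Hecke character, and $P \otimes \Ad \rho_g$ is automorphic by the theorems of Gelbart--Jacquet and Arthur--Clozel. No potential automorphy theorem in dimension greater than two is invoked, and $\rho_h$ need not be shown to be modular.

We also recover the version for totally real fields, \cite[Theorem~1.2]{Cal2}.

\begin{theorem} \label{theorem:real}
Let $p > 7$ split completely in a totally real field $F$, and let $\rho: G_F \rightarrow \GL_2(\Qbar_p)$ be geometric. Assume that:
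\begin{enumerate}
\item $\rho$ is regular at every $v|p$.
\item $\Ad \rhobar | G_{F(\zeta_p)}$ is absolutely irreducible.
\end{enumerate}
Then $\rho$ is totally odd.
\end{theorem}

The argument described above occupies \S\S\ref{section:local}--\ref{section:proof}. It proves Theorem~\ref{theorem:real} whenever $\rho$ has the same parity at all real places, and so gives every case of Theorem~\ref{theorem:main} which is reached in~\cite{Cal2}. Two supplements complete the statements. In \S\ref{section:mixed} we treat mixed parity, which does not occur over $\Q$. There the image cannot be shrunk, and we fall back on potential automorphy. In \S\ref{section:cyclotomic} we treat the case where the projective image of $\rhobar$ is $A_4$ and the associated cubic field lies in $\Q(\zeta_p)$. This is allowed by Theorem~\ref{theorem:main} but not by Theorem~\ref{theorem:real}, so it escapes the deduction of the one from the other in~\cite{Cal2}. Shrinking the image settles this case too, but with a lifting theorem that rests on deeper results, which are used nowhere else.

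\begin{remark}[Notation]
Representations take values in $\GL_n(\OL)$, where $\OL$ is the ring of integers of a finite extension of $\Q_p$, enlarged whenever necessary, with residue field $\F$. Irreducible means absolutely irreducible. The cyclotomic character $\eps$ has Hodge--Tate weight $1$ and reduction $\omega$. We write $[\chibar]$ for the Teichm\"uller lift of $\chibar$, and $\langle \chi \rangle = \chi/[\chibar]$. A representation is \emph{automorphic} if it is attached to a regular algebraic cuspidal automorphic representation of $\GL(n)$. CM fields are imaginary.

We use two standard facts freely. There are solvable Galois extensions with prescribed Galois completions at finitely many places, linearly disjoint from any given finite extension~\cite[Lemma~4.1.2]{CHT}. Automorphy ascends and descends along solvable extensions of totally real or CM fields over which the representation stays irreducible (\cite{AC}; see \cite[Lemma~2.2.2]{BLGGT} and \cite[Proposition~6.5.13]{ACC}).
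\end{remark}

\section{Local Deformation Rings} \label{section:local}

Let $K/\Q_l$ be a finite extension. By the \emph{lifting ring} of a residual representation of $G_K$ we mean its universal framed deformation ring if $l \ne p$. If $l = p$, we mean the reduced $\OL$-flat quotient which parametrizes semi-stable lifts of a fixed Hodge type~\cite{Kisindef}. We take $\OL$ so large that the irreducible components are geometrically irreducible.

\begin{df}
For $r_0, r_1: G_K \rightarrow \GL_n(\OL)$, write $r_0 \sim r_1$ if, over some finite extension $K'/K$, both have trivial reduction and they lie on a common irreducible component of a lifting ring.
\end{df}

\begin{lemma} \label{lemma:sim}
The relation $\sim$ has the following properties.
\begin{enumerate}
\item One may enlarge $K'$, and conjugate either $r_i$ by $\GL_n(\OL)$.
\item It is preserved by tensor products, by duals, and (if $n = 2$) by $\Ad$.
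\item If $l \ne p$ and $r_0$, $r_1$ are potentially unramified, then $r_0 \sim r_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation preserves each component by~\cite[Lemma~1.2.2]{BLGGT}. If $B$ and $B'$ are the domains corresponding to two components, then $B \widehat{\otimes}_{\OL} B'$ is an $\OL$-flat domain~\cite[Lemma~3.3]{BLGHT}. Hence restriction and the operations in~(2), applied to the universal representations, give families over domains, whose points are semi-stable of a single Hodge type if $l = p$. Such a family lies in one component. For~(3), note that the unramified lifts are parametrized by a power series ring.
\end{proof}

Suppose that $l = p$. Using crystalline rings in place of semi-stable ones gives a stronger relation, which satisfies (1) and~(2) for the same reasons and is also transitive~\cite[\S1.4]{BLGGT}. One calls $r$ \emph{potentially diagonalizable} if it is related in this stronger sense to a sum of characters $\beta_1, \ldots, \beta_n$ of some $G_{K'}$. This property is preserved by $\Ad$. Over a finite extension, two de Rham characters with the same labelled Hodge--Tate weights differ by an unramified character with trivial reduction. Therefore
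\begin{equation} \label{eq:diag} \tag{$*$}
r \sim \beta'_1 \oplus \cdots \oplus \beta'_n
\end{equation}
whenever each $\beta'_i$ is de Rham with the same labelled weights as $\beta_i$. The next lemma is standard.

\begin{lemma} \label{lemma:lift}
Let $m$ be a positive multiple of $p^2 - 1$. Every $\rbar: G_{\Q_p} \rightarrow \GL_2(\F)$ has a potentially diagonalizable lift with Hodge--Tate weights $\{0,m\}$ and determinant $\eps^m [\det \rbar]$.
\end{lemma}

\begin{proof}
By~\cite[Lemma~1.4.3]{BLGGT}, a potentially crystalline lift which is reducible over a finite extension is potentially diagonalizable. If $\rbar$ is irreducible, it is induced from a character $\chibar$ of $G_{\Q_{p^2}}$, and we induce $[\chibar] \chi_{\mathrm{LT}}^m$, where $\chi_{\mathrm{LT}}$ is the Lubin--Tate character for the uniformizer $p$.

Otherwise $\rbar$ is an extension of $\chibar_2$ by $\chibar_1$. Put $\chi_1 = [\chibar_1] \eps^m u$ and $\chi_2 = [\chibar_2] u^{-1}$, with $u$ unramified and residually trivial. As $m \ge 2$, every extension of $\chi_2$ by $\chi_1$ is potentially crystalline. By Tate duality, the map
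$$H^1(\Q_p, \OL(\chi_1/\chi_2)) \rightarrow H^1(\Q_p, \F(\chibar_1/\chibar_2))$$
is surjective unless $\chibar_1/\chibar_2 = \omega$. In that case its image is the annihilator of the leading term of $\langle \eps \rangle^{m-1} u^2 - 1$, viewed in the plane $\mathrm{Hom}(G_{\Q_p},\F)$. Since $\langle \eps \rangle^{m-1}$ is ramified, we can choose $u$ (enlarging $\OL$) so that this term spans any given line. So the class of $\rbar$ lifts for some $u$.
\end{proof}

A finite subgroup $H \subset \GL_n(\Fbar_p)$ is \emph{adequate} if $p \nmid n$, if $H^1(H, M_n(\Fbar_p)) = 0$, and if the semisimple elements of $H$ span $M_n(\Fbar_p)$. An irreducible subgroup is adequate when $p \ge 2(n+1)$; see~\cite[Lemma~1 and Theorem~9]{GHTT}. If $H_1$ and $H_2$ are adequate, then so is the image of $H_1 \times H_2$ in the tensor product, by the K\"unneth formula.

\begin{theorem} \label{theorem:lifting}
Let $n$ and $p$ be odd, and let $E$ be a CM field with $\zeta_p \notin E$. Let $r_0, r_1: G_E \rightarrow \GL_n(\OL)$ be geometric representations with the same reduction $\rbar$. Assume that:
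\begin{enumerate}
\item $r_i^c \simeq r_i^{\vee}$ for $i = 0,1$, and $\rbar(G_{E(\zeta_p)})$ is adequate.
\item $r_0$ is automorphic, and $r_0|D_v \sim r_1|D_v$ for every finite $v$.
\end{enumerate}
Then $r_1$ is automorphic.
\end{theorem}

This is Thorne's minimal lifting theorem~\cite[Theorem~7.1]{Thorne} when the $r_i$ are potentially crystalline. Semi-stable versions are~\cite[Theorem~7.1]{Cal2} and~\cite[Theorem~3.6]{ADP}. We recall why, with local--global compatibility now known, no further argument is needed for them.

\begin{proof}
Twist by $\eps^{(1-n)/2}$, and let $\Pi$ correspond to $r_0$. Let $S$ consist of the places above $p$, those where some $r_i$ ramifies, and an auxiliary place at which to make the level small. After a solvable base change, the places of $S$ are split over $E^+$, and $\Pi$ has Iwahori-fixed vectors and transfers to a definite unitary group. We may also assume that the $r_i|D_v$ lie on a common component of a lifting ring $R_v$ for each $v \in S$. Let $R$ be the corresponding conjugate self-dual deformation ring. Let $M$ be the module of automorphic forms of the weight of $\Pi$ and of Iwahori level at $p$, localized at $\rbar$.

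At any tame level, such forms give representations which are semi-stable at $p$~\cite[Theorem~A]{LGC}. So the patching construction of~\cite[Theorem~6.8]{Thorne} applies to the rings $R_v$ (see also~\cite{Allen}). It gives a power series ring $R_{\infty}$ over $\widehat{\bigotimes} R_v$, a surjection $R_{\infty} \rightarrow R$, and a finite $R_{\infty}$-module $M_{\infty}$ of depth $\dim R_{\infty}$ with $M_{\infty} \otimes_{R_{\infty}} R = M$. The support of $M_{\infty}$ is thus a union of components, and it contains $r_0$. The Weil--Deligne representations of $r_0$ are pure~\cite{LGC,Caraiani}, so $r_0$ is a smooth point of each $R_v[1/p]$ by~\cite[Theorem~D]{Allen}. Hence $r_0$ lies on only one component of $\Spec R_{\infty}$, and this component contains $r_1$. It follows that $r_1$ is in the support of $M$.
\end{proof}

\section{Realizing local components} \label{section:shadow}

The shadow is built from two theorems on \emph{odd} two-dimensional representations.

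\begin{theorem} \label{theorem:odd}
Let $l > 5$ split completely in a totally real field $F$. Let $r: G_F \rightarrow \GL_2(\Qbar_l)$ be geometric, regular and totally odd, with $\rbar|G_{F(\zeta_l)}$ irreducible.
\begin{enumerate}
\item If $\rbar$ is modular, then so is $r$.
\item In general, $r$ becomes modular over a totally real extension of $F$ in which $l$ splits completely, and which can be taken linearly disjoint from any given finite extension.
\end{enumerate}
\end{theorem}

Part~(1) is Kisin's theorem~\cite[Theorem~2.2.18]{KisinFM}, with the local restrictions removed by Pa\v{s}k\={u}nas~\cite{Pas} and Hu--Tan~\cite[Theorem~6.3]{HuTan}. Part~(2) follows from it by Taylor's potential modularity theorem for $\rbar$, in the form~\cite[Theorem~5.1.1 and \S8.2]{Snowden}.

\begin{theorem}[{\cite[Theorem~1.1.1]{EGPZ}}] \label{theorem:prescribed}
Let $F$ be totally real, let $p > 5$, and let $\rbar: G_F \rightarrow \GL_2(\F)$ be totally odd, with $\rbar|G_{F(\zeta_p)}$ irreducible. Let $\mu$ be a geometric lift of $\det \rbar$, and let $S$ be a finite set of finite places containing those above $p$ and those where $\rbar$ or $\mu$ ramifies. For each $v \in S$, choose a component of the space of characteristic zero lifts of $\rbar|D_v$ with determinant $\mu$; if $v|p$, these lifts are to have a fixed regular Hodge type and to become semi-stable over a fixed extension. Then $\rbar$ has a lift of determinant $\mu$, unramified outside $S$, which lies on the chosen components.
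\end{theorem}

We need this only when $p$ splits completely, in which case it can also be extracted from~\cite{KisinFM}; compare~\cite[Proposition~3.7]{Cal2}. Shrinking the residual image will destroy the splitting of $p$. The following familiar change of prime shows that this does no harm.

\begin{lemma} \label{lemma:basechange}
Let $F'/F$ be a finite extension of totally real fields, and let $r: G_F \rightarrow \GL_2(\OL)$ be modular with non-solvable residual image. Then $r$ is modular over a totally real extension of $F'$, which can be taken linearly disjoint from any given finite extension of $F'$.
\end{lemma}

\begin{proof}
The representation $r$ belongs to the compatible system $\{r_{\lambda}\}$ of a form without complex multiplication. For $\lambda | l$ with $l$ large, the image of $\rbar_{\lambda}$ contains a conjugate of $\SL_2(\F_l)$~\cite[Proposition~0.1]{Dim}. That group is generated by elements of order $l$, so it lies in the image of $G_{F'}$ if $l > [F':F]$, and then in the image of $G_{F'(\zeta_l)}$. Choose such an $l$ which splits completely in $F'$, and apply Theorem~\ref{theorem:odd}(2) to $r_{\lambda}|G_{F'}$.
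\end{proof}

\begin{prop} \label{prop:shadow}
Let $p > 5$ split completely in a totally real field $F$, and let $\rho: G_F \rightarrow \GL_2(\OL)$ be geometric and regular, with $\rhobar$ valued in $\GL_2(\F_q)$. Let $N/F$ be a finite Galois extension, and let $m$ be a positive multiple of $p^2-1$. There exist a totally real field $F_1/F$, linearly disjoint from $N$, in which $p$ splits completely, and totally odd geometric representations $\rho_g, \rho_h: G_{F_1} \rightarrow \GL_2(\OL)$ with the same reduction $\rbar$, such that:
\begin{enumerate}
\item $\rbar(G_{F_1}) = \rbar(G_{F_1 N}) = \GL_2(\F_q)$, and $\rbar|D_v \simeq \rhobar|D_v$ for $v|p$.
\item $\rho_g$ is modular, and $\rho_g|D_v \sim \rho|D_v$ for every finite $v$.
\item $\rho_h$ is unramified away from $p$, and is potentially diagonalizable with Hodge--Tate weights $\{0,m\}$ at each $v|p$.
\end{enumerate}
\end{prop}

\begin{proof}
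We construct $\rbar$ by the method of~\cite[Proposition~3.2]{Cal2}. Let $\Delta = \GL_2(\F_q)$ act faithfully on an $F$-vector space $V$, let $U$ be the open subvariety where the action is free, and put $X = U/\Delta$. For a field $k \supset F$, the fibre above a point of $X(k)$ defines a conjugacy class of homomorphisms $G_k \rightarrow \Delta$. Every class occurs: the corresponding twist of $V$ is a vector space by Hilbert's Theorem~90, so the twist of $U$ has a $k$-point. For $k = F_v$ the class is locally constant on $X(F_v)$, because $U \rightarrow X$ is finite \'etale.

Let $S$ consist of the places above $p$ and those where $\rho$ ramifies. We prescribe the class of $\rhobar|D_v$ at each $v \in S$, and an odd class at each real place. For each conjugacy class of $\Delta$, we also choose a new place which splits completely in $N$, and prescribe an unramified homomorphism with Frobenius in that class. These are non-empty open conditions on a smooth geometrically connected variety. By Moret-Bailly's theorem (\cite{MB}; see~\cite[Proposition~3.1.1]{BLGGT}), they are met by a point over an extension $F_1/F$ which is linearly disjoint from $N$ and split at all these places. The resulting $\rbar: G_{F_1} \rightarrow \Delta$ is totally odd. It satisfies~(1), since no proper subgroup of $\Delta$ meets every conjugacy class. After a solvable totally real extension, split at $p$ and preserving~(1) and the disjointness from $N$, we may assume that $\rbar$ is unramified away from $p$.

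Now apply Theorem~\ref{theorem:prescribed} twice. For $\rho_g$, take $\mu = \det \rho \cdot [\det \rbar / \det \rhobar]$, which agrees with $\det \rho$ on $D_v$ for $v$ above $S$, and take components containing the $\rho|D_v$ at those places. At the other places Lemma~\ref{lemma:sim}(3) applies. For $\rho_h$, take $\mu = \eps^m [\det \rbar]$ and, at each $v|p$, the potentially crystalline component containing the lift of Lemma~\ref{lemma:lift}. This is also a component of the potentially semi-stable space, as the two spaces are equidimensional of the same dimension~\cite[\S3.3]{Kisindef}. Finally, enlarge $F_1$ by Theorem~\ref{theorem:odd}(2) to make $\rho_g$ modular.
\end{proof}

\section{The proof in the totally even case} \label{section:proof}

Let $\rho$ be as in Theorem~\ref{theorem:real}. Let $L/F$ be the extension cut out by $\Ad \rhobar$, and let $\Gamma \subset \Gal(L/F)$ be the image of $G_{F(\zeta_p)}$. Apply Proposition~\ref{prop:shadow} with $N = L(\zeta_p)$, and with $m$ greater than twice the difference of the Hodge--Tate weights of $\rho$ at each $v|p$. The image of $G_{F_1(\zeta_p)}$ under $(\Ad \rhobar, \Ad \rbar)$ is then $\Gamma \times \PGL_2(\F_q)$. Call an extension of fields containing $F_1$ \emph{harmless} if it does not change the image of $(\rhobar, \rbar, \omega)$. This is a condition of linear disjointness.

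The first proposition is Calegari's exchange of factors.

\begin{prop} \label{prop:exchange}
Suppose that there exist a CM field $E \supset F_1$ and a geometric representation $P: G_E \rightarrow \GL_3(\OL)$ such that:
\begin{enumerate}
\item $\zeta_p \notin E$, and the image of $G_{E(\zeta_p)}$ under $(\Ad \rhobar, \Ad \rbar)$ is a product of two irreducible subgroups of $\GL_3(\F)$.
\item $P$ lifts $\Ad \rhobar|G_E$, and $P^c \simeq P^{\vee}$.
\item $P|D_v \sim \Ad \rho_h|D_v$ for every finite $v$.
\item $P \otimes \Ad \rho_g$ is automorphic over $E$.
\end{enumerate}
Then $\rho$ is totally odd.
\end{prop}

\begin{proof}
Put $r_0 = P \otimes \Ad \rho_g$ and $r_1 = \Ad \rho \otimes \Ad \rho_h$. Both are conjugate self-dual lifts of $\Ad \rhobar \otimes \Ad \rbar$. The residual image of $G_{E(\zeta_p)}$ is adequate by~(1), since $p \ge 2(3+1)$. At each finite place, Lemma~\ref{lemma:sim} gives
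$$r_0 \simeq \Ad \rho_g \otimes P \ \sim \ \Ad \rho \otimes \Ad \rho_h = r_1.$$
By Theorem~\ref{theorem:lifting}, $r_1$ is automorphic over $E$, and hence over $E^+$. Taylor's theorem~\cite[Proposition~A]{Taylor} says that every complex conjugation has trace $\pm 1$ in an irreducible, essentially self-dual, automorphic representation of odd dimension over a totally real field. If $\rho$ were even at some real place, then a complex conjugation above that place would have trace $3 \cdot (-1)$ in $r_1$.
\end{proof}

The second proposition is the new step.

\begin{prop} \label{prop:tetrahedral}
If $\rho$ is even at every real place, then $E$ and $P$ exist.
\end{prop}

\begin{proof}
\emph{Shrinking the image.} The finite group $\Gamma \subset \PGL_2(\Fbar_p)$ is irreducible in the adjoint representation. By Dickson's classification it is $A_4$, $S_4$ or $A_5$, or it contains a conjugate of $\PSL_2(\F_p)$. In every case it has a subgroup $T \simeq A_4$. Since $\rho$ is totally even, $L$ is totally real, and so is
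$$F_2 = F_1 \cdot L^T.$$
The image of $G_{F_2}$ under $(\Ad \rhobar, \Ad \rbar)$ is $T \times \PGL_2(\F_q)$. As $T \subset \Gamma$, this is also the image of $G_{F_2(\zeta_p)}$. The adjoint representation of $T$ is faithful of dimension three. It is therefore irreducible, and induced from a quadratic character $\chi$ of the four-group $V_4 \subset T$.

\emph{The field $E$.} By Lemma~\ref{lemma:basechange}, $\rho_g$ is modular over a harmless totally real extension $E^+/F_2$. After a further harmless solvable extension, we may assume for each place $v|p$ of $E^+$ that $\Ad \rhobar|D_v$ is trivial, and that the characters $\beta_{v,1}$, $\beta_{v,2}$, $\beta_{v,3}$ which potentially diagonalize $\Ad \rho_h|D_v$ are defined on $D_v$. Let $E/E^+$ be a harmless extension obtained by adjoining an imaginary quadratic field in which $p$ splits. Then~(1) holds. Let $K^+/E^+$ be the cyclic cubic extension corresponding to $V_4$. The field $K = K^+ E$ is CM, and the places above $p$ split completely in $K/E^+$.

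\emph{The representation $P$.} For each $v|p$ choose a place $w|v$ of $E$, and let $u_1, u_2, u_3$ be the places of $K$ above $w$. If $\tau: K \rightarrow \Qbar_p$ induces $u_i$, let $n_{\tau}$ be the $\tau$-labelled weight of $\beta_{v,i}$, and put $n_{\tau c} = -n_{\tau}$. Since $K$ is CM, it has an algebraic Hecke character whose $p$-adic realization $\phi$ has weights $(n_{\tau})$. Let
$$\psi = \langle \phi/\phi^c \rangle^{1/2}, \qquad P = \Ind_{G_K}^{G_E} (\chi \psi),$$
where we take the residually trivial square root. As $\phi \phi^c$ has finite order, so does $\psi/\phi$. Thus $\psi$ is geometric with weights $(n_{\tau})$. We have $\overline{\psi} = 1$ and $(\chi\psi)^c = (\chi\psi)^{-1}$, which gives~(2). At $w$, the representation $P$ is the sum of the three characters $\chi\psi|D_{u_i}$, so~(3) holds there by~\eqref{eq:diag}. It holds at $w^c$ by conjugate self-duality, and away from $p$ by Lemma~\ref{lemma:sim}(3).

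\emph{Automorphy.} We have
$$P \otimes \Ad \rho_g = \Ind_{G_K}^{G_E} \big( \chi \psi \otimes \Ad \rho_g | G_K \big).$$
By Gelbart--Jacquet~\cite{GJ} and solvable base change, the representation being induced corresponds to a cuspidal representation of $\GL(3)/K$. Let $\Pi$ be its automorphic induction to $\GL(9)/E$~\cite[Ch.~3, \S6]{AC}. Since $P \otimes \Ad \rho_g$ is irreducible by (1) and~(2), $\Pi$ is cuspidal. At each embedding, the Hodge--Tate weights are the sums of an element of $\{-m,0,m\}$ and an element of $\{-k,0,k\}$, where $0 < 2k < m$. These nine integers are distinct, so $\Pi$ is regular algebraic. This proves~(4).
\end{proof}

Together, the two propositions show that $\rho$ cannot be totally even. In particular, Theorem~\ref{theorem:real} holds for $F = \Q$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The projective image $\Gamma$ of $G_{\Q(\zeta_p)}$ contains the commutator subgroup of the projective image of $G_{\Q}$. By Dickson's classification, either $\Ad \rhobar|G_{\Q(\zeta_p)}$ is irreducible, or these two images are $V_4$ and $A_4$ respectively. In both cases $\rhobar|G_{\Q(\zeta_p)}$ is irreducible. If $\rho$ is odd, it is therefore modular by Serre's conjecture~\cite{KW} and Theorem~\ref{theorem:odd}(1). We have just shown that $\rho$ is odd in the first case. The second is Proposition~\ref{prop:cyclotomic} below.
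\end{proof}

\section{Representations of mixed parity} \label{section:mixed}

To finish the proof of Theorem~\ref{theorem:real} for a general $F$, we must find $E$ and $P$ with no assumption on parity. Here we use potential automorphy, as Calegari does. Choose a harmless CM extension $E/F_1$ such that $E/E^+$ is unramified at all finite places and split above $p$, and such that $\rhobar|G_E$ and $\rbar|G_E$ are unramified away from $p$ and trivial at the places above $p$.

Theorems~4.3.1 and~4.5.1 of~\cite{BLGGT} apply to a totally odd polarized residual representation of $G_E$ of dimension $n$ which is irreducible over $E(\zeta_p)$, provided that $\zeta_p \notin E$ and $p \ge 2(n+1)$. The first gives a polarized lift on prescribed local components, if those above $p$ are regular and potentially diagonalizable. The second makes this lift automorphic over a CM extension disjoint from any given field. Oddness of a polarization is automatic when $n$ is odd. We apply these theorems to $\Ad \rhobar|G_E$, with the local lifts $\Ad \rho_h|D_w$ for $w|p$ and with no other ramification. After a harmless extension of $E$, we obtain an automorphic $P$ satisfying (1)--(3) of Proposition~\ref{prop:exchange}.

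Now $P \otimes \Ad \rho_g$ belongs to a pure, regular, totally odd, polarized, weakly compatible system. By Patrikis--Taylor~\cite[Theorem~2.1]{PT}, such a system is a direct sum of systems which become automorphic over a CM extension disjoint from any given field. There is only one summand, because $P \otimes \Ad \rho_g$ is irreducible. So~(4) holds after one more harmless extension, and Theorem~\ref{theorem:real} follows. \qed

\section{The cyclotomic tetrahedral case} \label{section:cyclotomic}

If $\Gamma = V_4$, then $\Ad \rhobar$ is reducible over $\Q(\zeta_p)$, and no tensor product with it is adequate. We work with $\rho$ itself instead, and so need a form of Theorem~\ref{theorem:lifting} without self-duality. Recall from~\cite[\S6.2]{ACC} that an irreducible finite subgroup $H \subset \GL_n(\Fbar_p)$, with $p \nmid n$, is \emph{enormous} if $H^1(H, M_n(\Fbar_p)) = 0$ and every simple submodule of the trace zero matrices contains a non-zero vector fixed by a regular semisimple element of $H$.

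\begin{theorem} \label{theorem:lifting2}
Let $E$ be a CM field, let $p > n \ge 2$, and let $r_0, r_1: G_E \rightarrow \GL_n(\OL)$ be geometric representations with the same reduction $\rbar$. Assume that:
\begin{enumerate}
\item $\rbar(G_{E(\zeta_p)})$ is enormous.
\item Some prime $l \not\equiv 0, 1 \bmod p$ splits completely in $E$, and $\rbar|D_v$ is unramified and scalar for all $v|l$.
\item $r_0$ is automorphic. For every finite $v$, the Weil--Deligne representation of $r_0|D_v$ is pure, and $r_0|D_v \sim r_1|D_v$.
\end{enumerate}
Then $r_1$ is automorphic.
\end{theorem}

\begin{proof}
We use the Calegari--Geraghty method~\cite{CG} in the form of~\cite[\S6]{ACC}; compare also~\cite{ACampo}. By~(2), $\rbar$ is decomposed generic~\cite[Definition~4.3.1]{ACC}, and it is scalar on an element of $G_E \setminus G_{E(\zeta_p)}$. Let $\Pi$ correspond to $r_0$. Make the solvable base changes of~\cite[\S6.5]{ACC}, keeping $l$ split. We may then assume that $\Pi$ has Iwahori-fixed vectors everywhere, that $p$ splits in an imaginary quadratic subfield of $E$, and that each $p$-adic place of $E^+$ has local degree less than $[E^+:\Q]/4$. Let $S$ be a set of places as in \emph{loc.~cit.}, containing those above $p$, those where some $r_i$ ramifies, and the auxiliary places which make the level neat. We may assume that the $r_i|D_v$ lie on a common component of a lifting ring $R_v$ for each $v \in S$. Let $R$ be the global deformation ring defined by the $R_v$.

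Let $C$ be the dual of the complex computing the cohomology of $\GL(n)/E$, localized at $\rbar$, with coefficients given by the weight of $\Pi$ and its inertial types at $p$. By~\cite[Theorem~2.4.10]{ACC}, $H^*(C)[1/p]$ is cuspidal and lies in $l_0 + 1$ consecutive degrees, where $l_0 = n[E^+:\Q] - 1$. The required local--global compatibility at $p$ is the main theorem of Hevesi~\cite{Hevesi}. For $E$ as above and $\rbar$ irreducible and decomposed generic, it says that the Galois representation over the Hecke algebra factors, at each $v|p$, through the potentially semi-stable deformation ring of the given weight and type, modulo an ideal whose nilpotence degree is bounded independently of the tame level. In our case that ring is a quotient of $R_v$. At the other places of $S$ we have imposed no condition.

By~(1), we may therefore patch as in~\cite[\S\S6.4--6.5]{ACC}. This gives:
\begin{itemize}
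\item a power series ring $S_{\infty}$ over $\OL$, with augmentation ideal $\ida$, and a perfect complex $C_{\infty}$ over $S_{\infty}$ with $C_{\infty} \otimes^{\mathbf{L}} S_{\infty}/\ida \simeq C$;
\item an $S_{\infty}$-algebra $R_{\infty}$ of dimension $\dim S_{\infty} - l_0$, which is a power series ring over $\widehat{\bigotimes} R_v$, and a surjection $R_{\infty}/\ida \rightarrow R$;
\item a finite $S_{\infty}$-algebra of endomorphisms of $C_{\infty}$, onto whose reduced quotient $R_{\infty}$ surjects, compatibly with the Hecke action on $C$.
\end{itemize}
By~\cite[Lemma~6.2]{CG}, the localization $M = H^*(C_{\infty})_{\ida}$ is concentrated in the top degree and has depth $\dim S_{\infty,\ida} - l_0$. This number is the dimension of $R_{\infty}$ at $r_0$, so the support of $H^*(C_{\infty})$ contains a component of $\Spec R_{\infty}$ through $r_0$. As in Theorem~\ref{theorem:lifting}, purity shows that there is only one such component, and it contains $r_1$. Hence $r_1$ is in the support of $M/\ida M$, which is the top cohomology of $C[1/p]$.
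\end{proof}

\begin{prop} \label{prop:cyclotomic}
Let $\rho$ be as in Theorem~\ref{theorem:main}, and suppose that $G_{\Q}$ and $G_{\Q(\zeta_p)}$ have projective residual images $A_4$ and $V_4$. Then $\rho$ is odd.
\end{prop}

\begin{proof}
Suppose that $\rho$ is even, and define $L$, $m$, $F_1$, $\rho_g$, $\rho_h$ and $\rbar$ as in \S\ref{section:proof}. Let $L'$ be the normal closure over $\Q$ of the field cut out by $\Ad \rbar$ over $F_1 L$. By Proposition~\ref{prop:shadow}(1), $L'$ and $L$ have the same completions at $p$. No subgroup of $A_4$ has a cyclic quotient of order $p-1$, so $\zeta_p \notin L'$. We may thus fix a large prime $l \not\equiv 1 \bmod p$ which splits completely in $L'$.

Put $F_2 = F_1 \cdot L^{V_4}$, a cyclic cubic extension of $F_1$. Over $F_2$, the representation $\rhobar$ is induced from a character $\chibar$ of a quadratic extension $K^+ \subset F_1 L$, and $K^+$ is totally real. As in Proposition~\ref{prop:tetrahedral}, choose a harmless solvable CM extension $E/F_2$, split at $l$, such that each $v|p$ of $E^+$ splits completely in $K = K^+ E$, and the characters $\beta_{v,1}$, $\beta_{v,2}$ which potentially diagonalize $\rho_h|D_v$ are defined on $D_v$. At the two places of $K$ above a chosen $w|v$, let the $n_{\tau}$ be the weights of $\beta_{v,1}$ and $\beta_{v,2}$. Put $n_{\tau c} = m - n_{\tau}$; these are the weights of $\beta_{v,2}$ and $\beta_{v,1}$. Let $\phi$ be a geometric character of $G_K$ with weights $(n_{\tau})$, and put
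$$P = \Ind_{G_K}^{G_E} \big( [\chibar] \langle \phi \rangle \big), \qquad r_0 = P \otimes \rho_g, \qquad r_1 = \rho \otimes \rho_h.$$
As before, $r_0$ and $r_1$ both lift $\rhobar \otimes \rbar$, we have $r_0 \sim r_1$ at every finite place, and $r_0$ is automorphic by solvable base change and automorphic induction. The Weil--Deligne representations of $r_0$ are pure because those of $\phi$ and $\rho_g$ are.

Condition~(2) of Theorem~\ref{theorem:lifting2} holds by the choice of $l$. For~(1), the projective image of $G_{E(\zeta_p)}$ is $V_4 \times \PGL_2(\F_q)$. The module $M_4(\Fbar_p)$ is the sum of the eight distinct simple modules $\eta$ and $\eta \otimes \Ad \rbar$, where $\eta$ runs over the characters of $V_4$. Their first cohomology vanishes, since it does so on $\PSL_2(\F_q)$~\cite[Lemma~2.48]{DDT}. Given $\eta$, choose $a \ne 1$ in its kernel and $t \ne \pm 1$ in $\F_q^{\times}$. The element $(a, \mathrm{diag}(t,1))$ has eigenvalues proportional to $\pm 1, \pm t$, so it is regular semisimple, and it fixes a non-zero vector in both $\eta$ and $\eta \otimes \Ad \rbar$. Thus the image is enormous, and $r_1$ is automorphic over $E$.

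As a representation of $G_{E^+}$, the tensor product $r_1$ preserves a symmetric form $(\ ,\ )$ with multiplier $\mu = \det \rho \cdot \det \rho_h$, and $\mu(c) = -1$ for every complex conjugation $c$. The pairing $B(x,y) = (x, r_1(c) y)$ is therefore alternating. It satisfies
$$B(r_1(\sigma) x, r_1(c \sigma c) y) = \mu(\sigma) B(x,y) \qquad (\sigma \in G_E),$$
which determines it up to a scalar, since $r_1|G_E$ is irreducible. But when $r_1|G_E$ is automorphic, such a pairing is symmetric, by the theorem of Bella\"{\i}che and Chenevier (\cite{BC}; see~\cite[Theorem~2.1.1]{BLGGT}). This is a contradiction.
\end{proof}

\end{document}
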